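\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the saddle order and the Bautin index of $p:-q$ resonant saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give new lower bounds for planar polynomial vector fields of degree $n$ with a given $p:-q$ resonant saddle. Firstly, we prove that the maximal saddle order is at least $(3-o(1))n^2$ for complex systems and at least $2n^2-O(n)$ for real systems. The previous bound was $n^2-O(n)$. The same factors $3$ and $2$ are gained for homogeneous nonlinearities. Secondly, we prove that the ideal of all saddle values needs at least $c\,4^{n/(2p+q)}/\sqrt n$ generators. Thus the Bautin index, for which the known lower bounds were quadratic, grows at least exponentially.
\end{abstract}

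\section{Introduction and main results}

The center--focus problem for the real system
\begin{equation}\label{real}
\dot x=-y+f(x,y),\qquad \dot y=x+g(x,y)
\end{equation}
becomes, in complex coordinates, the case $p=q=1$ of the integrability problem for
\begin{equation}\label{sys}
\dot x=px+P(x,y),\qquad \dot y=-qy+Q(x,y).
\end{equation}
Here $p\le q$ are coprime positive integers, and $P,Q$ are polynomials of degree at most $n$ without constant or linear terms. Put $u=x^qy^p$. There is a formal series $H=u+h.o.t.$ with
$$\dot H=\sum_{k\ge1}L_ku^{k+1}.$$
The \emph{saddle values} $L_k$ are polynomials, over $\mathbb Q$, in the coefficients of $P$ and $Q$. The system is integrable when they all vanish. Otherwise the least $k$ with $L_k\ne0$ is its \emph{saddle order}.

Let $I_k=(L_1,\dots,L_k)$, and let $I_\infty$ be the ideal of all saddle values. The \emph{Bautin index} $M^I(p,q,n)$ is the least $k$ with $I_k=I_\infty$. It is the same over $\mathbb R$ and over $\mathbb C$. We write $M^{\mathbb R}(p,q,n)$ and $M^{\mathbb C}(p,q,n)$ for the largest saddle order of a non-integrable real or complex system, so that $M^{\mathbb R}\le M^{\mathbb C}\le M^I$. A subscript $h$ means that $P,Q$ are homogeneous of degree $n$. Throughout,
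$$d=\gcd(n-1,p+q),\qquad n_1=\frac{n-1}{d},\qquad q_1=\frac{p+q}{d},$$
and implied constants depend only on $p$ and $q$.

For $p=q=1$, weak foci of order $n^2-1$ ($n$ even) and $(n^2-1)/2$ ($n$ odd) were found by Qiu and Yang \cite{QY} and by Llibre and Rabanal \cite{LR}. Higher orders, such as $n^2+n-2$, have been verified in finitely many degrees, see \cite{GGT,LT}. For arbitrary resonance and large $n$, the best bounds that we know are those of Dong, Liu and Yang \cite{DLY}:
\begin{gather*}
M_h^{\mathbb R}\ge\frac{n^2-1}{d},\qquad M^{\mathbb R}\ge n^2-O(n),\\
M_h^I\ge\frac{3n^2}{2d}-O(n),\qquad M^I\ge\frac{3n^2}{2}-O(n),
\end{gather*}
with $2$ in place of $3/2$ when $p=1$. For the related problem of counting limit cycles, Lundberg \cite{Lu} recently obtained a lower bound of order $n^4$. His cycles bifurcate away from the singular point and give no information on its order.

We improve all four bounds of \cite{DLY}, beginning with the homogeneous case.

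\begin{thm}\label{T1}
For any resonance $p:-q$, the following hold.

{\rm(a)} As $n\to\infty$,
$$M_h^{\mathbb C}(p,q,n)\ge\frac{3n^2}{d}-O\Bigl(\frac{n^2}{\log n}\Bigr).$$

{\rm(b)} For every $n\ge2(p+q+1)$,
$$M_h^{\mathbb R}(p,q,n)\ge\frac{(2n-2p-2q-1)(n-1)}{d}.$$
\end{thm}

\begin{remark}
The homogeneous family has $2n+2$ coefficients, and only the values $L_{mn_1}$ can be nonzero. Spending one coefficient on each of these values suggests a maximal order of about $2n^2/d$. Part (b) reaches this count, and part (a) shows that it is not an upper bound.
\end{remark}

Without homogeneity the divisor $d$ disappears.

\begin{thm}\label{T2}
For any resonance $p:-q$,
$$M^{\mathbb C}(p,q,n)\ge 3n^2-O\Bigl(\frac{n^2}{\log n}\Bigr),\qquad M^{\mathbb R}(p,q,n)\ge 2n^2-O(n).$$
\end{thm}

Since $M_h^I\ge M_h^{\mathbb C}$, Theorem \ref{T1} also gives $M_h^I\ge(3-o(1))n^2/d$ over both fields. For general nonlinearities the Bautin index is far larger.

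\begin{thm}\label{T3}
Let $N=\lfloor n/(2p+q)\rfloor\ge4$. Every generating set of $I_\infty$ has at least $\binom{2N-5}{N-1}$ elements. In particular, for some $c=c(p,q)>0$,
$$M^I(p,q,n)\ge\binom{2N-5}{N-1}\ge c\,\frac{4^{n/(2p+q)}}{\sqrt n}.$$
\end{thm}

For $p=q=1$ it follows, by complexification, that the ideal of Lyapunov constants of (\ref{real}) needs at least $c\,4^{n/3}/\sqrt n$ generators.

We prove no upper bounds. We do not know whether $M^{\mathbb C}/n^2$ is bounded, nor whether the constant $3$ holds for real systems. On the question in \cite{DLY} of whether the maximal order equals $M^I$, Theorem \ref{T3} shows that equality for all $n$ would force saddles of exponentially large order.

For Theorem \ref{T1}(a) we pull back, by a monomial map, a quadratic Lotka--Volterra system of saddle order three. Such systems have been studied by computation for small resonances \cite{CR,LCL}, and two-monomial nonlinearities were used to produce high orders in \cite{GGT}. We need resonances tending to infinity, and we find the required systems by an $\ell$-adic argument. Part (b) uses first order perturbation as in \cite{DLY}, but around a different integrable system. Theorem \ref{T3} rests on the linear independence of iterated integrals.

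Section 2 collects the tools. Section 3 proves the theorems and ends with the $\ell$-adic argument.

\section{Preliminaries}

Write $D_x=x\partial_x$, and similarly for other variables. Put $D_0=pD_x-qD_y$. We consider formal vector fields $V=D_0+h.o.t.$ with coefficients in any commutative $\mathbb Q$-algebra. The first lemma is standard, and we include the proof because we use it over a ring with nilpotents.

\begin{lemma}\label{inv}
The ideals $I_k$ do not depend on the choice of $H$. They are unchanged by formal coordinate changes tangent to the identity, and by multiplying $V$ by a series with constant term $1$. If
\begin{equation}\label{log}
V(\log u+F)=\sum_{k\ge1}G_ku^k
\end{equation}
for a series $F$ without constant term, then $I_k=(G_1,\dots,G_k)$.
\end{lemma}

\begin{proof}
Let $H,\tilde H$ be of the form $u+h.o.t.$, with $VH=cu^{k+1}+h.o.t.$ and $V\tilde H=\tilde cu^{k+1}+h.o.t.$ Choose $\phi(s)=s+O(s^2)$ so that $\Theta=H-\phi(\tilde H)$ contains no power of $u$. Then $V\Theta=(c-\tilde c)u^{k+1}+h.o.t.$ If $\Theta\ne0$, the lowest homogeneous part of $V\Theta$ is $D_0$ applied to that of $\Theta$, and it contains no power of $u$. Hence $c=\tilde c$. Applying this modulo $I_{k-1}$ gives all the assertions by induction on $k$. For the last one take $\tilde H=ue^F$.
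\end{proof}

Suppose that $V=D_0+W$, where $W=W_1D_x+W_2D_y$ and $W_1(0)=W_2(0)=0$. Let $D_0^{-1}$ invert $D_0$ on the nonresonant monomials and kill the powers of $u$. The unique solution of $F=-D_0^{-1}W(\log u+F)$ satisfies (\ref{log}), with
\begin{equation}\label{G}
G_k=[u^k]\sum_{r\ge0}W(-D_0^{-1}W)^r\log u .
\end{equation}
Here $[\,\cdot\,]$ denotes the coefficient of a monomial.

Now let $a,b\ge2$ be coprime, and consider the Lotka--Volterra system
\begin{equation}\label{LV}
\dot X=X(a+aX+\beta Y),\qquad \dot Y=Y(-b-bY+\alpha X).
\end{equation}
In the coordinates $\xi=X/(1+X)$, $\eta=Y/(1+Y)$ it is $D+\alpha A+\beta B$, where
$$D=aD_\xi-bD_\eta,\qquad A=\frac{\xi(1-\eta)}{1-\xi}D_\eta,\qquad B=\frac{\eta(1-\xi)}{1-\eta}D_\xi.$$
Put $U=\xi^b\eta^a$, let $G_k(\alpha,\beta)$ be the values (\ref{G}) of this field, and set
$$\rho(T)=\frac{a-b}{(T-a)(T-b)(T-a-b)}.$$

\begin{lemma}\label{basic}
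{\rm(i)} Let $m_1,m_2\ge2$, $T=am_1$ and $T'=bm_2$. The coefficient of $\xi^{m_1}\eta^{m_2}$ in $-(AD^{-1}B+BD^{-1}A)\log U$ is
$$\frac{ab}{(T'-a)(T'-a-b)}-\frac{ab}{(T-b)(T-a-b)}.$$
When $T=T'$, this equals $ab\,\rho(T)$.

{\rm(ii)} $G_k=\alpha\beta E_k$ with $E_k\in\mathbb Q[\alpha,\beta]$, and $E_1(0,0)\ne0$.
\end{lemma}

\begin{proof}
We have
\begin{align*}
-D^{-1}A\log U&=\sum_{s\ge1}\Bigl(-\frac{\xi^s}{s}+\frac{a\,\xi^s\eta}{as-b}\Bigr),\\
-D^{-1}B\log U&=\sum_{s\ge1}\Bigl(\frac{\eta^s}{s}-\frac{b\,\xi\eta^s}{bs-a}\Bigr).
\end{align*}
Applying $B$ to the first series gives the coefficient $\frac{T}{T-b}-\frac{T-a}{T-a-b}$. Applying $A$ to the second gives $\frac{T'-b}{T'-a-b}-\frac{T'}{T'-a}$. This proves (i).

If $\beta=0$, then $\zeta=1/\eta$ satisfies $\dot\zeta=(b-\alpha X)\zeta+\alpha X$. Since $a\nmid b$, this equation has a power series solution $\zeta=\phi(\xi)$. Then $U(1-\xi)^\alpha(1-\eta\phi)^{-a}$ is a first integral, so all $G_k$ vanish. The case $\alpha=0$ is symmetric. Finally, $E_1(0,0)=ab\,\rho(ab)\ne0$ by (i).
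\end{proof}

To pass from (\ref{LV}) to degree $n$, take integers $h,h'\ge0$ with $S=n-1-h-h'>0$, and put
\begin{equation}\label{sub}
\begin{gathered}
X=x^{n-1-h}y^h,\qquad Y=x^{h'}y^{n-1-h'},\\
a=pn_1-q_1h,\qquad b=qn_1-q_1h'.
\end{gathered}
\end{equation}
The exponent vectors of $X$ and $Y$ are independent. Hence there are rational linear combinations $D_X,D_Y$ of $D_x,D_y$ with $D_XX=X$, $D_YY=Y$ and $D_XY=D_YX=0$. Direct computation gives
\begin{equation}\label{rel}
D_0=d(aD_X-bD_Y),\qquad a+b=q_1S,\qquad X^bY^a=u^{Sn_1}.
\end{equation}

\begin{lemma}\label{pull}
Suppose that $a,b\ge2$ in (\ref{sub}) are coprime. Then
$$V_{\alpha,\beta}=d(a+aX+\beta Y)D_X+d(-b-bY+\alpha X)D_Y$$
is a system (\ref{sys}) with homogeneous nonlinearities of degree $n$. If (\ref{LV}) has saddle order $k$, then $V_{\alpha,\beta}$ has saddle order $kSn_1$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{rel}). For the second, write (\ref{log}) for system (\ref{LV}), substitute (\ref{sub}), multiply by $d/(Sn_1)$, and apply Lemma \ref{inv}.
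\end{proof}

\section{Proof of Theorems}

The main ingredient of Theorem \ref{T1}(a) is the following lemma, which is proved in Subsection 3.3.

\begin{lemma}\label{key}
There is a nonzero polynomial $R$ with integer coefficients and the following property. Let $i\ge3$ and $j\ge7$ be integers such that $b=2i+1$ and $a=j+2$ are coprime. Suppose that $ij-1$ has a prime factor $\ell>3\max(a,b)$ with $\ell\nmid R(i)$. Then (\ref{LV}) has saddle order exactly $3$ for some $\alpha,\beta\in\mathbb C$.
\end{lemma}

\subsection{Proof of Theorem \ref{T1} and Theorem \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}(a)]
It suffices to find $h,h'=O(n/\log n)$ such that the numbers $a,b$ in (\ref{sub}) satisfy the hypotheses of Lemma \ref{key}. Indeed, Lemma \ref{pull} then gives the order
$$3(n-1-h-h')\,n_1=\frac{3n^2}{d}-O\Bigl(\frac{n^2}{\log n}\Bigr).$$

The number $q_1$ divides $p+q$ and is coprime to $qn_1$. By the prime number theorem in arithmetic progressions, with its classical error term, there is $h'=O(n/\log n)$ such that $b=qn_1-q_1h'$ is prime. Put $i=(b-1)/2$. For large $n$ we have $R(i)\ne0$.

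To choose $h$ we use Chebyshev's method for finding large prime factors. Let $\Lambda=\lceil Cn/\log n\rceil$, where $C$ is a large constant, and put
$$\Delta_h=i(pn_1-q_1h-2)-1,\qquad 0\le h<\Lambda.$$
The implied constants below do not depend on $C$ once $n$ is large. We have $\log\Delta_h=2\log n+O(1)$. Discard the value of $h$ for which $b$ divides $pn_1-q_1h$, if there is one; there is at most one. For the other values, $a$ and $b$ are coprime.

Let $\mathcal P$ be the set of primes that are at most $3qn$ or divide $R(i)$. Only $O(1)$ of them exceed $3qn$. Hence
$$|\mathcal P|=O\Bigl(\frac{n}{\log n}\Bigr),\qquad \sum_{r\in\mathcal P}\frac{\log r}{r-1}=\log n+O(1).$$
A prime dividing $i$ divides no $\Delta_h$. For any other prime $r$, the power $r^e$ divides $\Delta_h$ for at most $\Lambda\gcd(r^e,q_1)/r^e+1$ values of $h$, and for none if $r^e>pqn^2$. If all prime factors of the remaining $\Delta_h$ were in $\mathcal P$, the logarithm of their product would give
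$$(\Lambda-1)\bigl(2\log n-O(1)\bigr)\le\Lambda\log n+O(\Lambda)+O(n).$$
This is false when $C$ is large. So one of the remaining $\Delta_h$ has a prime factor $\ell\notin\mathcal P$. Since $3qn\ge3\max(a,b)$, Lemma \ref{key} applies with $j=a-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
Choose $0\le h<p$ and $1\le h'\le q$ with $ph'-qh=1$. Then $S\ge n-p-q$, and the assumption on $n$ gives $a,b\ge2$. Since $qa-pb=q_1$ and $\gcd(a,q_1)=1$, we have $\gcd(a,b)=1$. By (\ref{rel}), also $\gcd(a,S)=1$.

For $0<\nu<S$ put $\theta=\nu/S$. Then $X^{1-\theta}Y^\theta=X(y/x)^\nu$ is a monomial of degree $n-1$. Consider the family, with $2S-1$ real parameters $\beta,\alpha_\nu,\beta_\nu$ and a further parameter $\alpha$,
$$V=V_{\alpha,\beta}+d\sum_{\nu=1}^{S-1}X^{1-\theta}Y^\theta(\alpha_\nu D_X+\beta_\nu D_Y).$$
Multiply $x$ and $y$ by suitable rational powers of $1+X$ and $1+Y$, so that the monomials (\ref{sub}) in the new coordinates are $\xi=X/(1+X)$ and $\eta=Y/(1+Y)$. Then
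$$\frac Vd=D+\alpha A+\beta B+\sum_\nu\frac{\xi^{1-\theta}\eta^\theta}{(1-\xi)^{1-\theta}(1-\eta)^\theta}\bigl(\alpha_\nu(1-\xi)D_\xi+\beta_\nu(1-\eta)D_\eta\bigr).$$
All monomials here have degree divisible by $n-1$. So the values (\ref{G}) vanish unless $k=mn_1$. Denote the value with $k=mn_1$ by $\Gamma_m$. Its linear part in the parameters is the coefficient of $u^{mn_1}=\xi^{mb/S}\eta^{ma/S}$ in $W\log u$.

Let $S\nmid m$. Only the index $\nu\equiv ma\pmod S$ contributes to this linear part. Write $mb/S=1-\theta+I$ and $ma/S=\theta+J$, with integers $I,J\ge0$. The binomial series give
\begin{align*}
[\xi^I](1-\xi)^\theta&=\frac{-\theta}{mb/S-1}\,[\xi^I](1-\xi)^{\theta-1},\\
[\eta^J](1-\eta)^{1-\theta}&=\frac{\theta-1}{ma/S-1}\,[\eta^J](1-\eta)^{-\theta},
\end{align*}
and these coefficients are nonzero. Hence the linear part of $\Gamma_m$ is a nonzero multiple of
$$\frac{\theta\,\alpha_\nu}{m-S/b}+\frac{(1-\theta)\,\beta_\nu}{m-S/a}.$$
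Each $\nu$ arises from exactly two values of $m$ with $0<m<2S$. The corresponding $2\times2$ determinant is a Cauchy determinant, and it is nonzero because $a\ne b$. Thus the Jacobian of $(\Gamma_m)_{0<m<2S,\,m\ne S}$ with respect to the $\alpha_\nu,\beta_\nu$ is invertible at the origin.

Fix a small real $\alpha\ne0$, and consider the point where all the other parameters vanish. The Jacobian above is still invertible there. By Lemma \ref{basic}, all $\Gamma_m$ vanish at this point. Moreover $\partial\Gamma_m/\partial\beta=0$ for $S\nmid m$, while $\partial\Gamma_S/\partial\beta$ is a nonzero multiple of $\alpha E_1(\alpha,0)\ne0$. So $(\Gamma_1,\dots,\Gamma_{2S-1})$ is a local diffeomorphism of $\mathbb R^{2S-1}$, and it takes a value $(0,\dots,0,\varepsilon)$ with $\varepsilon\ne0$. The corresponding system has saddle order $(2S-1)n_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
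As in \cite{DLY}, let $n'$ be the largest multiple of $p+q$ not exceeding $n$. Then $\gcd(n'-1,p+q)=1$, and we apply Theorem \ref{T1} in degree $n'$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Let $t=(1-\xi^N)^{-1/N}$ and $\mathcal K=\mathbb C(\xi,t)$. For words $w$ in the letters $1,\dots,N-2$, define iterated integrals by
$$Z_\emptyset=1,\qquad Z_{jw}(\xi)=\int_0^\xi t^{j+1}Z_w\,d\xi.$$
If $w$ has length $s$, then $Z_w\in\xi^s\mathbb Q[[\xi^N]]$. The product $Z_wZ_{w'}$ is the sum of the integrals of the shuffles of $w$ and $w'$. The next lemma is an instance of a known independence criterion \cite{Chen,DDMS}.

\begin{lemma}\label{indep}
The series $Z_w$ are linearly independent over $\mathcal K$.
\end{lemma}

\begin{proof}
We first show that if $\sum_jc_jt^{j+1}$, with $c_j\in\mathbb C$, has a primitive in $\mathcal K$, then all $c_j$ vanish. The elements $1,t,\dots,t^{N-1}$ form a basis of $\mathcal K$ over $\mathbb C(\xi)$, and differentiation preserves the line spanned by each. So if $c_j\ne0$, then $t^{j+1}=(ft^{j+1})'$ with $f\in\mathbb C(\xi)$. Comparing local exponents shows that $f$ has no finite pole and vanishes at the $N$-th roots of unity. Thus $f$ is a polynomial of degree $e\ge N$. At infinity the two sides then have exponents $-j-1$ and $e-j-2$, a contradiction.

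Order the words by length and then lexicographically. Suppose that there is a nontrivial relation $\sum f_wZ_w=0$. Choose one whose largest word is as small as possible, and normalize the coefficient of that word to be $1$. This word is nonempty, say $j_0w_0$. The derivative of the relation involves only smaller words, so all its coefficients vanish. Therefore the $f_w$ of maximal length are constants, and $f_{w_0}'+\sum_jf_{jw_0}t^{j+1}=0$. This contradicts the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We work over the local ring
$$\mathcal R=\mathbb C[\delta,\epsilon_1,\dots,\epsilon_{N-2}]\big/\bigl((\delta^2)+(\epsilon_1,\dots,\epsilon_{N-2})^{N+1}\bigr).$$
In this proof $X=x^q$ and $Y=y^p$. Consider the system
\begin{align*}
\dot x&=px(1-Y^N)(1+X^N),\\
\dot y&=qy\Bigl((1-Y^N)\Bigl(-1+\sum_{j=1}^{N-2}\epsilon_jX^{j+1}Y^j\Bigr)+\delta Y^N\Bigr).
\end{align*}
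Its degree is at most $(2p+q)N\le n$. So it is a specialization of (\ref{sys}), and it suffices to bound from below the number of generators of its ideal of saddle values in $\mathcal R$.

Divide the field by $pq(1-Y^N)$ and put $\xi=X(1+X^N)^{-1/N}$, so that $X=\xi t$. We obtain
$$\dot\xi=\xi,\qquad \frac{\dot Y}{Y}=-1+\sum_j\epsilon_j\,\xi t^{j+1}(\xi Y)^j+\delta\frac{Y^N}{1-Y^N}.$$
Define $\Psi(\xi,u)$ by
$$\partial_\xi\Psi=\sum_j\epsilon_jt^{j+1}u^je^{j\Psi},\qquad \Psi(0,u)=0.$$
Introduce the coordinate $\eta$ by $Y=\eta e^{\Psi(\xi,u)}$, where now $u=\xi\eta$. On extracting roots, these substitutions become changes of $(x,y)$ tangent to the identity, so Lemma \ref{inv} applies. In the new coordinates,
\begin{equation}\label{udot}
\frac{\dot u}{u}=\delta K\sum_{\nu=N,2N,\dots}\eta^\nu e^{\nu\Psi},\qquad K=\frac1{1+u\partial_u\Psi}.
\end{equation}
Since $\delta^2=0$, formula (\ref{G}) says that $\sum G_ku^k$ is the resonant part of (\ref{udot}).

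For a multi-index $\mu$ put $|\mu|=\sum\mu_j$ and $J(\mu)=\sum j\mu_j$. Say that a word has content $\mu$ if each letter $j$ occurs in it $\mu_j$ times. By induction and the shuffle rule, the coefficient of $\epsilon^\mu$ in $\Psi^rK$ is $u^{J(\mu)}C_{r,\mu}(\xi)$, where $C_{r,\mu}$ is a rational linear combination of the $Z_w$ of content $\mu$. In particular $C_{r,\mu}\in\xi^{|\mu|}\mathbb Q[[\xi^N]]$.

A resonant term in (\ref{udot}) requires a factor $\xi^\nu$ with $\nu$ a positive multiple of $N$. Hence only the multi-indices with $|\mu|=N$ contribute. Expanding $e^{\nu\Psi}$, we get
\begin{equation}\label{gen}
\sum_kG_ku^k=\delta\sum_{|\mu|=N}\epsilon^\mu u^{J(\mu)}\Phi_\mu(u),\qquad
\Phi_\mu(\xi)=\sum_{r=0}^N\frac{D_\xi^rC_{r,\mu}}{r!}.
\end{equation}
Thus every $G_k$ is killed by the maximal ideal of $\mathcal R$. The ideal generated by the $G_k$ is therefore their linear span, and its minimal number of generators is its dimension. By (\ref{gen}), this dimension is the rank over $\mathbb C$ of the family $\{\xi^{J(\mu)}\Phi_\mu\}_{|\mu|=N}$.

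For $r\ge1$, the series $D_\xi^rC_{r,\mu}$ is a $\mathcal K$-linear combination of integrals of length less than $N$. To compute $C_{0,\mu}$, put $K_J=u^Je^{J\Psi}K$. The equation for $\Psi$ gives
$$\partial_\xi K_J=\sum_j\epsilon_jt^{j+1}(J-j)K_{J+j},\qquad K_J(0,u)=u^J.$$
Iterating from $J=0$ yields
$$C_{0,\mu}=\sum_{w\text{ of content }\mu}c_wZ_w,\qquad c_{j_1\cdots j_N}=\prod_{s=1}^N(j_1+\dots+j_{s-1}-j_s).$$

Suppose that $\mu_{N-2}=1$. A word of content $\mu$ beginning with the letter $N-2$ has $c_w\ne0$, because the first factor is negative and all the others are positive. Different $\mu$ involve different words of length $N$. By Lemma \ref{indep}, the series $\xi^{J(\mu)}\Phi_\mu$ with $|\mu|=N$ and $\mu_{N-2}=1$ are linearly independent. There are $\binom{2N-5}{N-1}$ of them. This proves the first assertion, and the rest follows from Stirling's formula.
\end{proof}

\subsection{Proof of Lemma \ref{key}}

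We first define $R$. Regard $i$ as a variable, let $b=2i+1$, and for $k=1,2,3$ put
$$\phi_k(\tau)=\sum_{t=0}^k\binom{kb-2}{t}\frac{\tau^t}{(kb-t-1)(kb-t-i)(kb-t-i-1)}.$$
Multiplying $\phi_k$ by $6$ and by all the displayed denominators gives a polynomial $\hat\phi_k\in\mathbb Z[i,\tau]$. Let
$$R(i)=\operatorname{Res}_\tau\bigl(\hat\phi_2,\ \hat\phi_1\hat\phi_3\,\partial_\tau\hat\phi_2\bigr).$$
As $i\to\infty$, the polynomials $\phi_k(\tau/b)/\phi_k(0)$ tend to
$$1+\tau,\qquad 1+2\tau+2\tau^2,\qquad 1+3\tau+\tfrac92\tau^2+\tfrac92\tau^3.$$
The second has the simple roots $(-1\pm\sqrt{-1})/2$. Neither is a root of the first, nor of the third, whose remainder modulo the second is $1+\frac34\tau$. Hence $R$ is not the zero polynomial.

\begin{proof}[Proof of Lemma \ref{key}]
Put $\Delta=ij-1$, $\alpha=\Delta^2\sigma$ and $\beta=2\Delta\tau$. Since $0<\Delta<\ell^2$, the $\ell$-adic valuation of $\Delta$ is $1$. We shall show that $E_1,E_2,E_3$ have $\ell$-integral coefficients as polynomials in $\sigma,\tau$, and that modulo $\ell$
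\begin{equation}\label{cong}
E_1\equiv\kappa\phi_1(\tau)+\frac{a(1-j)}2\,\sigma,\qquad E_2\equiv\kappa\phi_2(\tau),\qquad E_3\equiv\kappa\phi_3(\tau),
\end{equation}
where $\kappa=b(a-b)/a^2$. Note that $\kappa$, $a(1-j)/2$ and all coefficients of the $\phi_k$ are $\ell$-adic units, because $\ell>3\max(a,b)$.

\medskip\noindent\emph{Step 1. A sum over paths.}
For $e=(e_1,e_2)$ put $\lambda(e)=ae_1-be_2$. Expanding (\ref{G}) writes $G_k$ as a sum over lattice paths from $0$ to $k(b,a)$ whose intermediate vertices satisfy $\lambda\ne0$. The steps and weights are as follows.
\begin{itemize}
\item An $A$-step is $(s,0)$ or $(s,1)$ with $s\ge1$. Taken from the vertex $e$, it has weight $\alpha e_2$ or $-\alpha e_2$, respectively.
\item A $B$-step is $(0,s)$ or $(1,s)$ with $s\ge1$. It has weight $\beta e_1$ or $-\beta e_1$, respectively.
\item In the weight of the first step, $e$ is replaced by $(b,a)$.
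\item Each intermediate vertex $e$ has weight $-1/\lambda(e)$.
\end{itemize}
The weight of a path is the product of these factors. By Lemma \ref{basic}(ii), we may ignore paths whose steps are all of one kind.

Let $k\le3$. Call a vertex or a step \emph{slow} if $\ell$ divides its value of $\lambda$, and \emph{fast} otherwise. Every vertex satisfies $|\lambda(e)|\le3ab<\ell^2$, so a slow intermediate vertex has weight of valuation exactly $-1$. The $A$-step $v=(i,1)$ and the $B$-step $v'=(1,j)$ satisfy
$$\lambda(v)=\Delta,\qquad \lambda(v')=-2\Delta,\qquad 2v+v'=(b,a).$$
In particular $b\equiv ai$ and $a\equiv bj$ modulo $\ell$. All steps have coordinates less than $\ell$, so $v$ and $v'$ are the only slow steps.

Consider a path with $N_A\ge1$ steps of type $A$, $N_B\ge1$ steps of type $B$, and $N_f$ fast vertices. Its weight divided by $\alpha\beta$ has valuation at least
$$2(N_A-1)+(N_B-1)-(N_A+N_B-1-N_f)=N_A+N_f-2.$$
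If $N_f=0$, all steps are slow, and then $N_A=2k$. So the bound is never negative, which proves integrality. The bound is zero only if $k=1$ and $N_f=0$, or if $N_A=N_f=1$.

\medskip\noindent\emph{Step 2. Paths with $k=1$ and $N_f=0$.}
These are $(v,v,v')$, $(v,v',v)$ and $(v',v,v)$. Their total weight is
$$\frac{\alpha^2\beta}{\Delta^2}\Bigl(-ai+ai(1+j)-\frac{bj(1+j)}2\Bigr).$$
Since $ij\equiv1$ and $bj\equiv a$, their contribution to $E_1$ is congruent to $a(1-j)\sigma/2$.

\medskip\noindent\emph{Step 3. Paths with $N_A=N_f=1$.}
The two steps adjacent to the fast vertex are fast, and all the others are slow. Let $t$ be the number of steps $v'$. From $tj\le k(j+2)$ and $j\ge7$ we get $t\le k$. If the $A$-step were $v$, the first coordinates would give $k(2i+1)\le i+2+k$, which is impossible. So the path consists of $t$ steps $v'$ and a consecutive pair formed by an $A$-step $w$ and a $B$-step $w'$, in either order, with
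$$w+w'=m=k(b,a)-tv'=\bigl(kb-t,\ (k-t)j+2k\bigr).$$
Both coordinates of $m$ are at least $2$. In every such splitting of $m$ the steps are fast, because $w_1\ge kb-t-1>i$ and $m$ is slow.

Suppose that the pair starts at a slow vertex $e\ne0$. Then $\lambda(e+w)\equiv\lambda(w)$ and $\lambda(e+w')\equiv\lambda(w')\equiv-\lambda(w)$. Sum the weight of the pair and its middle vertex over all splittings and both orders, and divide by $\alpha\beta$. Modulo $\ell$ the result is
$$-\sum\pm\Bigl(\frac{e_2(e_1+w_1)}{\lambda(w)}+\frac{e_1(e_2+w_2')}{\lambda(w')}\Bigr)
\equiv-\sum\pm\Bigl(\frac{e_2w_1}{\lambda(w)}+\frac{e_1w_2'}{\lambda(w')}\Bigr),$$
where $\pm$ is the product of the signs of the two steps. The right side is linear in $e$, and for $e=(b,a)$ it is the coefficient in Lemma \ref{basic}(i). We have $e\equiv(e_1/b)(b,a)$ and $am_1\equiv bm_2$. Hence the pair contributes $e_1a\,\rho(am_1)$ modulo $\ell$. If the pair starts the path, the same formula holds with $e_1=b$.

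Let $s$ of the steps $v'$ come after the pair and $t-s$ before it. The steps before the pair, the vertices they reach, and the factor $e_1$ above multiply to $b(-\tau)^{t-s}$. After the pair, the vertex $k(b,a)-rv'$, where $1\le r\le s$, and the step leaving it contribute $\tau(kb-r)/r$. These factors multiply to $\binom{kb-1}{s}\tau^s$. Since
$$\sum_{s=0}^t(-1)^{t-s}\binom{kb-1}{s}=\binom{kb-2}{t},$$
the total contribution to $E_k$ is congruent to
$$ab\sum_{t=0}^k\binom{kb-2}{t}\rho\bigl(a(kb-t)\bigr)\tau^t\equiv\kappa\phi_k(\tau).$$
The last congruence uses $b\equiv ai$. This proves (\ref{cong}).

\medskip\noindent\emph{Step 4. Lifting.}
Since $\ell\nmid R(i)$, the reduction of the quadratic $\phi_2$ has a simple root $\bar\tau\in\mathbb F_{\ell^2}$ at which $\phi_1$ and $\phi_3$ do not vanish. Also $\bar\tau\ne0$, because $\phi_2(0)$ is a unit. By (\ref{cong}) there is $\bar\sigma\ne0$ such that $E_1$ and $E_2$ vanish at $(\bar\sigma,\bar\tau)$, and their Jacobian there is triangular and invertible.

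Hensel's lemma lifts this point to a common zero $(\sigma,\tau)$ of $E_1$ and $E_2$ in the unramified quadratic extension of $\mathbb Q_\ell$. At this zero $\sigma$, $\tau$ and $E_3$ are units, so $G_1=G_2=0$ and $G_3=\alpha\beta E_3\ne0$. The $G_k$ have rational coefficients. Embedding the finitely generated field $\mathbb Q(\alpha,\beta)$ in $\mathbb C$ therefore gives a complex system (\ref{LV}) of saddle order $3$.
\end{proof}

\end{document}
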